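\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\u}{\mathbf{u}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Perron-Frobenius theorem\\ for nonnegative multilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Perron-Frobenius theorem of Friedland, Gaubert and
Han for nonnegative multilinear forms. A single comparison inequality yields both
existence and uniqueness, with no fixed point theorem, convexity or
differentiation. The same argument applies to nonnegative polynomial maps.
\end{abstract}

\section{Introduction}\label{intro}

Fix integers $d,m_1,\ldots,m_d\ge 2$, write $[n]=\{1,\ldots,n\}$, and consider the
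multilinear form
\[
f(\x)=\sum_{i_1\in[m_1],\ldots,i_d\in[m_d]} f_{i_1,\ldots,i_d}\,x_{i_1,1}\cdots x_{i_d,d},
\qquad \x=(\x_1,\ldots,\x_d),\quad \x_j\in\R^{m_j},
\]
whose tensor $\cF=[f_{i_1,\ldots,i_d}]$ has nonnegative entries. We index the
variables by the disjoint union $V=V_1\cup\dots\cup V_d$, where $V_j$ is a copy of
$[m_j]$. Each positive entry of $\cF$ selects one element of every $V_j$. We call
the resulting set $e\subset V$ a \emph{hyperedge} and denote the entry by $f_e$, so
that $f(\x)=\sum_e f_e\prod_{w\in e}x_w$.

Given $p_1,\ldots,p_d\in(1,\infty)$, put $p(v)=p_j$ for $v\in V_j$. The nonnegative
singular vectors of $\cF$, in the sense of Lim \cite{Lim05}, are the vectors $\x$
that satisfy, for some real $\lambda$, the system
\begin{equation}\label{system}
\sum_{e\ni v}f_e\prod_{w\in e\setminus\{v\}}x_w=\lambda x_v^{p(v)-1}\quad(v\in V),
\qquad \x\ge\0,\qquad \|\x_j\|_{p_j}=1\quad(j\in[d]).
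\end{equation}

Let $G(\cF)$ be the graph on $V$ in which two vertices are adjacent when they lie
in a common hyperedge. One calls $\cF$ \emph{weakly irreducible} when $G(\cF)$ is
connected. This means that for every nonempty proper subset of $V$, some hyperedge
meets both the subset and its complement. One calls $\cF$ \emph{irreducible} when,
for every nonempty $I\subset V$ that contains none of the sets $V_j$, some
hyperedge has exactly one vertex in $I$.\footnote{In \cite{FGH13} this condition is
printed for all nonempty proper $I$, which is impossible for $d\ge3$ (take
$I=V_1\cup V_2$). The proofs there use only the sets admitted here. Our hypothesis
is the weaker one, so both readings are covered.}

We prove the following result. For $p_1,\ldots,p_d\ge d$ it is the main theorem of
Friedland, Gaubert and Han \cite[Theorem 1.1]{FGH13}.

\begin{theo}\label{main}
Suppose that $\sigma:=\frac1{p_1}+\dots+\frac1{p_d}\le 1$. If $\cF$ is weakly
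irreducible, then \eqref{system} has exactly one positive solution. If $\cF$ is
irreducible, then \eqref{system} has exactly one solution, and it is positive.
\end{theo}

The proof in \cite{FGH13} constructs an auxiliary homogeneous monotone map. It then
takes existence from a theorem of Gaubert and Gunawardena \cite{GG04} and
uniqueness from a theorem of Nussbaum \cite{Nus88}. Gautier and Hein \cite{GH16}
enlarged the range of exponents, again using \cite{GG04}. The range $\sigma\le1$ is
contained in the work of Gautier, Tudisco and Hein \cite{GTH19}, which rests on
their theory of multi-homogeneous maps.

The closest elementary work concerns hypergraphs and symmetric tensors; see Cooper
and Dutle \cite{CD12}, Michoel and Nachtergaele \cite{MN12}, and Nikiforov
\cite{Nik14,Nik17}. These authors maximize the form on a sphere. Their method can
be adapted to Theorem~\ref{main}, and the version in \cite{MN12} is not long. It
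has three distinct parts: an expansion in fractional powers to exclude boundary
maximizers, Lagrange's rule, and a further argument for uniqueness. The proof below
needs neither the expansion nor Lagrange's rule, and the inequality that gives
existence also gives uniqueness. That inequality, and the one compactness estimate
we need, are read off from the single formula \eqref{key}. Unlike the variational
method, the argument also applies to systems that are not gradients.

The individual ideas are classical. Optimizing the extreme ratio of the two sides
of the eigenvalue equations is Wielandt's approach to the matrix theorem
\cite{Wie50}, and reducing the number of extremal indices is a familiar step in
proofs of that kind. Two vectors are compared where their quotient is extremal in
\cite{CPZ08,CD12,MN12}. The same comparison gives the uniqueness of equilibrium
prices for gross substitutes \cite{ABH59}, a setting in which elementary existence
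proofs are also known \cite{Gre77}. Our compactness condition corresponds to the
boundedness of super-eigenspaces in \cite{GG04}. The contribution of this note is
to combine these ideas into a direct proof of Theorem~\ref{main}.

The paper is arranged as follows. In \S\ref{sec-simplex} we show that certain
families of functions on a simplex take a common value at exactly one point.
Theorem~\ref{main} is deduced in \S\ref{sec-proof}. The remaining sections are not
needed for its proof: \S\ref{sec-ext} treats polynomial maps, and \S\ref{sec-ex}
gives two examples concerning the hypotheses.

\section{Equalizing functions on a simplex}\label{sec-simplex}

Let $V$ be a finite set, let $c>0$, and consider the open simplex
\[
\Delta=\Big\{\u\in\R^V:\ \u>\0,\ \sum_{v\in V}u_v=c\Big\}.
\]
For distinct $\u,\u'\in\Delta$, let $M=M(\u',\u)$ be the set of indices $v$ at
which $u'_v/u_v$ is largest. As the two vectors have the same sum, $M$ is a
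nonempty proper subset of $V$, and
\begin{equation}\label{ratios}
u'_v>u_v,\qquad \frac{u'_w}{u'_v}\le\frac{u_w}{u_v}\qquad(v\in M,\ w\in V).
\end{equation}
The second inequality is strict when $w\notin M$.

\begin{theo}\label{equal}
Let $r_v:\Delta\to\R$, $v\in V$, be continuous functions with two properties.
\begin{enumerate}
\item[(a)] For distinct $\u,\u'\in\Delta$, we have $r_v(\u')\le r_v(\u)$ for all
$v\in M(\u',\u)$, with strict inequality for at least one such $v$.
\item[(b)] $\max_v r_v(\u)\to\infty$ as $\u$ tends to any boundary point of $\Delta$.
\end{enumerate}
Then there is exactly one $\u\in\Delta$ at which all the $r_v$ take the same value
$\lambda$. Every other $\u'\in\Delta$ satisfies
\begin{equation}\label{cw}
\min_v r_v(\u')<\lambda<\max_v r_v(\u').
\end{equation}
\end{theo}

\begin{proof}
By (b), the continuous function $\max_v r_v$ has compact sublevel sets, so it
attains a minimum $\lambda$. Choose a minimizer $\u$ for which the nonempty set
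$S=\{v: r_v(\u)=\lambda\}$ has the fewest elements.

Suppose that $S\ne V$. Multiply the coordinates of $\u$ in $S$ by $1+\varepsilon$,
and rescale the whole vector to get $\u'\in\Delta$. Then $M(\u',\u)=S$. By (a), we
have $r_v(\u')\le\lambda$ on $S$, with at least one strict inequality. By
continuity, $r_v(\u')<\lambda$ outside $S$ when $\varepsilon>0$ is small. So $\u'$
is a minimizer at which fewer of the $r_v$ equal $\lambda$, a contradiction. Hence
$S=V$.

For any $\u'\neq\u$, property (a) applied in both orders gives \eqref{cw}. In
particular, the $r_v(\u')$ are not all equal.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

Assume first that $\cF$ is weakly irreducible. For $\x>\0$ put $u_v=x_v^{p(v)}$,
and divide the left side of the $v$-th equation of \eqref{system} by
$x_v^{p(v)-1}$. Since $\sum_{w\in e}1/p(w)=\sigma$ for every hyperedge $e$, the
quotient is
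\begin{equation}\label{key}
r_v(\u)=u_v^{\sigma-1}\sum_{e\ni v}f_e\prod_{w\in e}\Big(\frac{u_w}{u_v}\Big)^{1/p(w)}.
\end{equation}
We apply Theorem~\ref{equal} to these functions, with $c=d$.

\medskip\noindent\emph{Property (a).}
Let $v\in M=M(\u',\u)$. By \eqref{ratios} and $\sigma\le1$, no factor in
\eqref{key} increases when $\u$ is replaced by $\u'$. Some hyperedge contains both
a vertex $v\in M$ and a vertex $w\notin M$. For this $v$ the factor
$(u_w/u_v)^{1/p(w)}$ strictly decreases, and hence so does $r_v$.

\medskip\noindent\emph{Property (b).}
Let $\u$ tend to a boundary point $\bar\u$. Some hyperedge $e$ contains both a
vertex where $\bar\u$ vanishes and a vertex $w$ with $\bar u_w>0$. Let $v$ be a
vertex of $e$ at which $\u$ is smallest ($v$ may vary with $\u$). Then $u_v\to0$,
so eventually $u_v^{\sigma-1}\ge1$. All the ratios in the term of $e$ in
\eqref{key} are at least $1$. Therefore
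$r_v(\u)\ge f_e\,(u_w/u_v)^{1/p(w)}\to\infty$.

\medskip\noindent\emph{Normalization.}
Thus exactly one $\u\in\Delta$ gives all the $r_v$ a common value $\lambda$, and
$\lambda>0$. Every positive solution of \eqref{system} yields such a point, so
there is at most one. Conversely, let $\x$ correspond to this $\u$. Each hyperedge
has exactly one vertex in $V_j$, so
\[
\lambda\|\x_j\|_{p_j}^{p_j}=\sum_{v\in V_j}u_vr_v(\u)=f(\x)\qquad(j\in[d]).
\]
The $d$ numbers $\|\x_j\|_{p_j}^{p_j}$ are therefore equal. Their sum is $d$, so
each is $1$, and $\x$ solves \eqref{system}. This proves the first assertion.

\medskip\noindent\emph{The irreducible case.}
Let $\cF$ be irreducible. Taking $I$ to be a single vertex shows that a hyperedge
exists. Let $J$ be the component of $G(\cF)$ that contains it. Then $V\setminus J$
contains no $V_j$, and no hyperedge meets both $J$ and $V\setminus J$. By
irreducibility $V\setminus J$ is empty, so $\cF$ is weakly irreducible.

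It remains to see that every solution $\x$ is positive. Its zero set $I$ contains
no $V_j$, because $\|\x_j\|_{p_j}=1$. If $I\neq\emptyset$, some hyperedge meets $I$
in a single vertex $v$. The $v$-th equation of \eqref{system} then has a positive
left side and a zero right side, which is impossible.\qed

\section{Extension: nonnegative polynomial maps}\label{sec-ext}

Let $\bP=(P_1,\ldots,P_n)$, where $P_i$ is a polynomial in $x_1,\ldots,x_n$ of
degree $d_i\ge1$ with nonnegative coefficients. Following \cite{FGH13}, define a
di-graph $G(\bP)$ on $[n]$ with an arc $i\to j$ whenever $P_i$ has a monomial
$\gamma\x^\alpha$, $\gamma>0$, such that
\begin{equation}\label{arc}
\alpha_j\ge1\qquad\text{or}\qquad|\alpha|:=\alpha_1+\dots+\alpha_n\le d_i-1.
\end{equation}
Theorem~\ref{equal} also gives the first assertion of \cite[Theorem 4.1]{FGH13}.

\begin{theo}\label{poly}
Suppose that $G(\bP)$ is strongly connected. Let $a,p>0$, and let $\delta_i\ge d_i$
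for $i\in[n]$. Then exactly one $\x>\0$ with $\|\x\|_p=a$ satisfies
$P_i(\x)=\lambda x_i^{\delta_i}$, $i\in[n]$, for some $\lambda$.
\end{theo}

\begin{proof}
Replacing $P_i(\x)$ by $a^{-\delta_i}P_i(a\x)$, we may take $a=1$. Put $u_i=x_i^p$,
$c=1$ and $r_i=P_i(\x)/x_i^{\delta_i}$. A monomial $\gamma\x^\alpha$ of $P_i$
contributes to $r_i$ the term
\[
\gamma\,x_i^{|\alpha|-\delta_i}\prod_k\Big(\frac{x_k}{x_i}\Big)^{\alpha_k}.
\]
For $i\in M(\u',\u)$, no such term increases from $\u$ to $\u'$, by \eqref{ratios}.
Some arc $i\to j$ leaves $M(\u',\u)$, and the term of a monomial satisfying
\eqref{arc} then strictly decreases. This proves (a).

For (b), suppose that $\max_i r_i\le C$, and put $\mu=\min_k x_k$. All coordinates
lie in $[\mu,1]$, so both cases of \eqref{arc} give
$\x^\alpha\ge x_j\mu^{\delta_i-1}$. Since $\gamma\x^\alpha\le Cx_i^{\delta_i}$,
every arc $i\to j$ satisfies
\[
\frac{x_j}{\mu}\le\frac{C}{\gamma}\Big(\frac{x_i}{\mu}\Big)^{\delta_i}.
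\]
Following paths from an index where $x_i=\mu$, we get $x_j/\mu\le K$ for all $j$,
with $K$ independent of $\x$. Now $\|\x\|_p=1$ gives $\mu\ge n^{-1/p}/K$, which
proves (b).
\end{proof}

In both Theorem~\ref{main} and Theorem~\ref{poly}, the inequalities \eqref{cw} give
the Collatz-Wielandt formula
$\lambda=\min_\Delta\max_v r_v=\max_\Delta\min_v r_v$ at no extra cost.

\section{Examples and remarks}\label{sec-ex}

The condition $\sigma\le1$ cannot be relaxed. Suppose that $\sigma>1$, take
$m_1=\dots=m_d=2$, and let
\[
f(\x)=\prod_{j=1}^d x_{1,j}+\prod_{j=1}^d x_{2,j}
+\varepsilon\prod_{j=1}^d(x_{1,j}+x_{2,j}),\qquad\varepsilon>0.
\]
Two members of this family are studied numerically in \cite[\S6]{FGH13}. The tensor
is positive, so every solution of \eqref{system} is positive by the last paragraph
of \S\ref{sec-proof}, which does not use $\sigma\le1$. By symmetry,
$x_{1,j}=x_{2,j}=2^{-1/p_j}$ is a solution. The value of $f$ there is
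$2^{1-\sigma}+\varepsilon2^{d-\sigma}$, which is less than $1$ for small
$\varepsilon$. A nonnegative maximizer of $f$ on the product of the unit spheres is
also a solution, by Lagrange's rule, and its value is at least $1+\varepsilon$. So
there are at least two positive solutions.

Weak irreducibility does not suffice for the second assertion of
Theorem~\ref{main}. The form
\[
f(\x)=x_{1,1}x_{1,2}x_{1,3}+x_{1,1}x_{2,2}x_{2,3}+x_{2,1}x_{2,2}x_{2,3}
\]
has a connected graph, yet $\x_1=\x_2=\x_3=(1,0)^\top$ solves \eqref{system} with
$\lambda=1$ for all exponents. Working in the open simplex lets the proof ignore
such solutions.

\end{document}
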